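\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Fact}{Fact}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{The Minimum Sub-packetization of Optimal-Access MDS Array Codes over $\mathbf{F}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generic transformation of Li, Tang and Hollanti turns an $[n,k]$ binary MDS array code with even sub-packetization level $\alpha'$ into an optimal-access code with sub-packetization level $r^m\alpha'$, where $r=n-k$ and $m=\lceil n/r\rceil$. The factor $\alpha'$ is at least $\log_2(k+1)$, and no such factor appears in the known lower bounds. We give a transformation whose output is MDS even though its base code need not be. It lowers the binary sub-packetization level to $r^m\lceil\log_2(n-m-1)\rceil$. We then prove a lower bound that depends on the alphabet and holds for nonlinear codes too. It shows that this value is the exact minimum for $r=2$ and all $n\ge6$, and for every fixed $r$ and all but $O(\log x)$ of the lengths $n\le x$. For repair from any $d$ helper nodes, with $s=d-k+1$, we construct explicit optimal-access codes with sub-packetization level $s^{\lceil n/s\rceil}$ over every field of size at least $5(n+s)$, which removes a term exponential in $s$ from the best previous bound. Finally, we determine the minimum over large fields whenever $k>\lceil n/s\rceil$. When $s$ divides $n-1$, it is the smaller of $s^{\lceil n/s\rceil}$ and $\binom{n-1}{(n-1)/s}$, so the customary value $s^{\lceil n/s\rceil}$ is not always optimal.
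\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{distributed} storage system that uses an $[n,k]$ maximum distance separable (MDS) array code keeps $\alpha$ symbols on each of $n$ nodes and survives the loss of any $r=n-k$ nodes. To rebuild one failed node from $d$ helper nodes, it must download at least $d\alpha/s$ symbols, where $s=d-k+1$ \cite{Dimakis}. The code has \textit{optimal access} if the helpers need to read only that many. The number $\alpha$ is the \textit{sub-packetization level}, and one wants both $\alpha$ and the field to be small. Over $\F_2$ these two aims merge, since $\alpha$ is then the size of a node in bits. Throughout, $m=\lceil n/s\rceil$.

For $d=n-1$, optimal-access codes with $\alpha=r^m$ over fields of size about $n$ were found in \cite{LTT,YB,SVK}. Li, Tang and Hollanti \cite{LTH} gave a binary version of the transformation in \cite{LTT}. One round multiplies $\alpha$ by $r$, preserves the MDS property, and gives optimal access to $r$ chosen nodes. After $m$ rounds, a binary MDS array code with even sub-packetization level $\alpha'$ becomes an optimal-access code with $\alpha=r^m\alpha'$. Related binary constructions appear in \cite{HouLee,Ma}. All of them start from an MDS code of length at least $n$, which forces $\alpha'\ge\log_2(k+1)$.

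For $d<n-1$, the codes of \cite{HouLee,Ma} prescribe some of the helpers, and the case of arbitrary helpers was left open in \cite{LTH}. The transformation of \cite{LLT} allows arbitrary helpers with $\alpha=s^{\lceil n/2\rceil}$. Explicit codes with $\alpha=s^m$ were given in \cite{VBK} for $s\le4$, and by Li, Wang, Hu and Ye \cite{LWHY} for all $s$. For $s\mid n$, the latter work over fields of size at least $ns+(s-1)2^{s-2}$, or $ns+1$ when $n$ is large compared with $s$.

In the other direction, Balaji, Vajha and Kumar \cite{BVK}, building on \cite{TWB}, proved that linear optimal-access codes have $\alpha\ge\min\{s^{\lceil(n-1)/s\rceil},s^{k-1}\}$. As noted in \cite{LTH,Ma}, this bound does not depend on the field, so the binary codes above exceed it by an unbounded factor. When $s\mid n-1$, a factor $s$ separates it from the constructions even over large fields.

This paper improves both sides.
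\begin{enumerate}
\item We give a transformation that enlarges the set of correctable erasure patterns while it creates optimal access. It works over every field, and $\alpha'$ may be odd. For $d=n-1$ it yields $\alpha=r^m$ over every field of size at least $n-m-1$.
\item For every $d$, with arbitrary helpers, we obtain $\alpha=s^m$ over every field of size greater than $(5s-2)m$.
\item For $s\mid n-1$, we obtain $\alpha=\binom{n-1}{m-1}$ over large enough fields. We call $(n,s)$ \textit{exceptional} if $s\mid n-1$ and this number is less than $s^m$. That can happen only for $n=O(s\log s)$.
\item We prove that, apart from exceptional pairs, every optimal-access code over $\F_q$ with $k>m$ has $\alpha\ge s^m\lceil\log_q(k-m+1)\rceil$, whether or not it is linear. For exceptional pairs the same holds with $\binom{n-1}{m-1}$ in place of $s^m$.
\end{enumerate}
In the setting of \cite{LTH}, namely $q=2$ and $d=n-1$, the minimum sub-packetization level for $k>m$ and nonexceptional $(n,r)$ therefore satisfies
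\[
r^m\lceil\log_2(n-m-r+1)\rceil\le\alpha_{\min}\le r^m\lceil\log_2(n-m-1)\rceil .
\]
The two sides are always equal for $r=2$, and they are equal for almost all $n$ for each fixed $r$.

Section II fixes the model. Section III presents the transformation, and Section IV gives the two constructions for general $d$. The lower bound is proved in Section V. Section VI combines these results and compares them with earlier work, and Section VII lists what remains open.

\section{Preliminaries}

We write $[i,j)=\{i,\dots,j-1\}$, and $\bc[R]$ for the restriction of a vector $\bc$ to a set $R$ of positions. We always assume $k<d<n$, so that $2\le s\le r$ and $m\ge2$, and we put $\beta=\alpha/s$.

An $[n,k]$ \textit{MDS array code} over $\F_q$ with sub-packetization level $\alpha\ge1$ is a set of words $(\bc_0,\dots,\bc_{n-1})\in(\F_q^\alpha)^n$ whose projection to any $k$ nodes is a bijection onto $(\F_q^\alpha)^k$. Node $i$ has \textit{optimal access} for repair degree $d$ if there are sets $R_{i,j}\subset[0,\alpha)$ of size $\beta$, for $j\ne i$, such that $\bc_i$ is a function of $(\bc_j[R_{i,j}])_{j\in D}$ for every set $D$ of $d$ other nodes. Thus the positions that a helper reads may depend on the helper and on the failed node, but not on which other helpers take part. This is the convention of the bound quoted from \cite{BVK}, and it is no restriction when $d=n-1$. Let $\alpha_q(n,k,d)$ be the least $\alpha$ for which some such code has optimal access for all nodes. Linearity is not required in this definition.

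All the codes that we construct are linear, and we specify them by their parity checks. Given a vector space $X$ of dimension $r\alpha$ over a finite field $\F$ and linear maps $h_j:X\to\F^\alpha$, the code consists of the words with
\begin{equation}\label{eq:check}
\sum_j h_j(f)^{\top}\bc_j=0\quad\text{for all } f\in X.
\end{equation}
A set $E$ of $r$ nodes is \textit{correctable} if $f=0$ is the only element of $X$ with $h_j(f)=0$ for all $j\in E$. In that case \eqref{eq:check} has exactly one solution for each content of the other $k$ nodes. Hence the code is MDS if every $r$-set is correctable.

A \textit{repair space} for node $i$ is a subspace $V\subset X$ with $h_i(V)=\F^\alpha$. By \eqref{eq:check}, $\bc_i$ is then determined by the products $\bw^\top\bc_j$ with $\bw\in h_j(V)$ and $j\ne i$. So node $j$ sends $\dim h_j(V)$ symbols and reads only the support of $h_j(V)$.

\begin{Fact}\label{fact:repair}
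Let $V\subset X$ have dimension $r\beta$, and let $h_j(V)$ be supported on $\beta$ positions for each $j\ne i$. Suppose that for every set $Z$ of $r-s$ nodes other than $i$, the only $f\in V$ with $h_j(f)=0$ for all $j\in Z\cup\{i\}$ is $f=0$. Then node $i$ has optimal access for repair degree $d$.
\end{Fact}

Indeed, let $Z$ be the set of surviving nodes that are not helpers. The $f\in V$ with $h_j(f)=0$ for all $j\in Z$ form a space of dimension at least $s\beta=\alpha$. The map $h_i$ is injective on it, so it is a repair space.

Finally, expanding symbols in a basis turns a linear optimal-access MDS array code over $\F_{q^b}$ into one over $\F_q$, and multiplies its sub-packetization level by $b$.

\section{A Generic Transformation That Creates the MDS Property}

In this section $d=n-1$, so $s=r$. As in \cite{LTT,LTH}, we choose $r$ \textit{target nodes} of a base code, call the others \textit{remainder nodes}, and generate, permute and pair $r$ instances. We apply these steps to the parity checks, and we alter one summand of the pairing in each instance. That alteration is what allows a base code that is not MDS.

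\subsection{An Example $[6,4]$ Binary Code}

Let $\mathbf g_0,\mathbf g_1,\mathbf g_2$ be the nonzero vectors of $\F_2^2$, with subscripts modulo $3$. Label six nodes by $(v,u)\in[0,3)\times[0,2)$, and give node $(v,u)$ the parity-check column $\mathbf g_{v+u}$. This scalar code is not MDS, because each column occurs twice. Three rounds of the transformation produce a code in which node $(v,u)$ stores eight bits $c_{v,u}[a]$, $a\in\{0,1\}^3$, subject to
\begin{equation}\label{eq:example}
\sum_{v=0}^{2}\Big((c_{v,0}[a]+c_{v,1}[a])\,\mathbf g_v+c_{v,a_v}[a^{(v)}]\,\mathbf g_{v+1}\Big)=\mathbf 0\quad\text{for all }a.
\end{equation}
Here $a^{(v)}$ is $a$ with digit $v$ flipped.

\textbf{Reconstruction:} If $(v,0)$ and $(v,1)$ are erased, then \eqref{eq:example} reveals $c_{v,0}[a]+c_{v,1}[a]$ and $c_{v,a_v}[a^{(v)}]$ for all $a$, and these determine both nodes. If $(v,u)$ and $(v',u')$ are erased with $v\ne v'$, order the equations by how many of $a_v=u$ and $a_{v'}=u'$ hold. In that order, the only new unknowns in equation $a$ are $c_{v,u}[a]$ and $c_{v',u'}[a]$, and their coefficients $\mathbf g_v,\mathbf g_{v'}$ are independent.

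\textbf{Optimal access:} To repair $(v,u)$, read from every other node the four positions with $a_v=u$. The four corresponding equations give $c_{v,u}[a]$ and $c_{v,u}[a^{(v)}]$.

\subsection{A Key Pairing}

Let $\Psi$ be an $\alpha'\times\alpha'$ matrix over $\F_q$ such that $\Psi$ and $\Psi-\mathbf I$ are invertible. One exists whenever $q^{\alpha'}>2$: take multiplication by an element of $\F_{q^{\alpha'}}\setminus\{0,1\}$. Indices $a,u\in[0,r)$ are added modulo $r$. Put $\Gamma_{a,u}=\Psi$ if $a<u$ and $u\ne a\pm1$, and $\Gamma_{a,u}=\mathbf I$ otherwise. In particular, $\Psi$ is not used when $r\le3$. Given vectors $\bz_{a,u}\in\F_q^{\alpha'}$, define
\begin{equation}\label{eq:pair}
\by_{a,u}=\begin{cases}
\bz_{a,a},&\text{if }u=a,\\
\bz_{a,a}+\bz_{u,a},&\text{if }u=a+1,\\
\bz_{a,u}+\Gamma_{a,u}\bz_{u,a},&\text{otherwise}.
\end{cases}
\end{equation}
The usual pairing would have $\bz_{a,u}$ in place of $\bz_{a,a}$ in the second line.

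\begin{Lemma}\label{lem:pair}
Let $B\subset[0,r)$. If $\by_{a,u}=\mathbf 0$ for all $a,u\in B$, then $\bz_{a,u}=\mathbf 0$ for all $a,u\in B$.
\end{Lemma}
\begin{proof}
The case $u=a$ is immediate. If $u=a+1$, then $\by_{a,u}=\mathbf 0$ gives $\bz_{u,a}=\mathbf 0$. The first summand of $\by_{u,a}$ is $\bz_{u,a}$, or $\bz_{u,u}$ when $r=2$, so it vanishes. Hence the second summand $\bz_{a,u}$ vanishes too. In the remaining case we may assume $a<u$ and $u\ne a\pm1$. Then $\by_{a,u}-\by_{u,a}=(\Psi-\mathbf I)\bz_{u,a}$, which gives $\bz_{u,a}=\mathbf 0$ and then $\bz_{a,u}=\mathbf 0$.
\end{proof}

\subsection{The Transformation}

Let the base code $\mathcal C$ be given by $(X,h_j)$ with sub-packetization level $\alpha'$, where $q^{\alpha'}>2$ if $r\ge4$. Number the target nodes $0,\dots,r-1$, and assume that they form a correctable set. The new code $\mathcal C'$ is given by $(X',h'_j)$ and has sub-packetization level $r\alpha'$.

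\textbf{Step 1: Generating $r$ instances.} Let $X'=X^r$. For $f=(f_0,\dots,f_{r-1})\in X'$ and a remainder node $j$, put $h'_j(f)=(h_j(f_a))_{a\in[0,r)}$.

\textbf{Step 2: Permuting at the target nodes.} For $a,u\in[0,r)$, put $\bz_{a,u}=h_{u-a}(f_a)$.

\textbf{Step 3: Pairing at the target nodes.} For a target node $u$, put $h'_u(f)=(\by_{a,u})_{a\in[0,r)}$, with $\by_{a,u}$ as in \eqref{eq:pair}.

We say that a set of nodes \textit{respects} an ordered pair $(x,x')$ of distinct nodes if it contains $x$ whenever it contains $x'$. The first theorem shows that the base code need only correct the sets that respect $(0,1)$.

\begin{Theorem}\label{thm:mds}
Let $E'$ be a set of $r-t$ remainder nodes, $0\le t\le r$. Suppose that $E'\cup P$ is correctable in $\mathcal C$ for every $t$-set $P$ of target nodes that respects $(0,1)$. Then $E'\cup B$ is correctable in $\mathcal C'$ for every $t$-set $B$ of target nodes.
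\end{Theorem}
\begin{proof}
Let $h'_j(f)=0$ for all $j\in E'\cup B$. Then $h_j(f_a)=0$ for all $j\in E'$ and all $a$.

First let $a\in B$. By Lemma \ref{lem:pair}, $h_j(f_a)=0$ for all $j$ in $P=B-a$. This set contains $0$, so it respects $(0,1)$. Hence $f_a=0$.

Now let $a\notin B$. For $u\in B$ we have $\bz_{u,a}=\mathbf 0$, since $f_u=0$. So $\by_{a,u}=\mathbf 0$ says that $h_0(f_a)=0$ if $u=a+1$, and that $h_{u-a}(f_a)=0$ otherwise. The set $B-a$ does not contain $0$. Replacing its element $1$, if present, by $0$ gives a $t$-set $P$ that respects $(0,1)$ and has $h_j(f_a)=0$ for all $j\in P$. Hence $f_a=0$.
\end{proof}

We turn to the repair of the target nodes.

\begin{Theorem}\label{thm:target}
Target node $u$ of $\mathcal C'$ has a repair space whose image at every other node is supported on the $u$-th of the $r$ blocks. In particular, it has optimal access.
\end{Theorem}
\begin{proof}
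Let $V=\{f: f_a=0\text{ for }a\ne u\}$. For $f\in V$, block $a$ of $h'_u(f)$ is an invertible matrix times $h_{a-u}(f_u)$. The target nodes form a correctable set of $\mathcal C$, so $h'_u$ maps $V$ onto $\F_q^{r\alpha'}$. For $a\ne u$, block $a$ at a remainder node involves only $f_a$, and block $a$ at a target node $u'\ne u$ involves only $f_a$ and $f_{u'}$. These blocks vanish on $V$.
\end{proof}

For the remainder nodes we have the following.

\begin{Theorem}\label{thm:remainder}
Let $V$ be a repair space for remainder node $i$ of $\mathcal C$. Let $W\subset\F_q^{\alpha'}$ be a subspace that contains $h_u(V)$ for every target node $u$, and is $\Psi$-invariant if $r\ge4$. Then $V^r$ is a repair space for node $i$ of $\mathcal C'$. Moreover, $h'_j(V^r)=h_j(V)^r$ at each remainder node and $h'_u(V^r)\subset W^r$ at each target node.
\end{Theorem}
\begin{proof}
The statements about remainder nodes, including $i$, follow from Step 1. For $f\in V^r$, every $\bz_{a,u}$ lies in $W$, and therefore so does every $\by_{a,u}$.
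\end{proof}

\begin{Remark}
The hypothesis on $W$ plays the role of conditions R1 and R3 in \cite[Theorem 3]{LTH}. For MDS base codes, that theorem also allows different repair matrices at different target nodes. We do not need or claim that case.
\end{Remark}

Iterating Theorems \ref{thm:mds}--\ref{thm:remainder} gives the main result of this section.

\begin{Theorem}\label{thm:iterate}
Let $k\ge2$, and let $\mathcal C$ be a code of the form \eqref{eq:check} over $\F_q$ with sub-packetization level $\alpha'$, where $q^{\alpha'}>2$ if $r\ge4$. Let $(x_v,x'_v)$, $v\in[0,m)$, be disjoint pairs of nodes, except that $x_{m-1}=x_{m-2}$ if $r=2$ and $n$ is odd. Suppose that every $r$-set that respects all $m$ pairs is correctable. Then $m$ rounds of the transformation give an $[n,k]$ MDS array code over $\F_q$ with sub-packetization level $r^m\alpha'$ and optimal access for all nodes.
\end{Theorem}
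\begin{proof}
We first choose $r$-sets $G_0,\dots,G_{m-1}$ that cover all nodes. For $r=2$, let $G_v=\{x_v,x'_v\}$. For $r\ge3$, we have $2(m-1)=2\lceil k/r\rceil\le k$, so the number $n-2m$ of unpaired nodes lies between $r-2$ and $m(r-2)$. Form $G_v$ by adding $r-2$ unpaired nodes to $\{x_v,x'_v\}$, in such a way that each unpaired node is used at least once.

We prove by induction that after $t$ rounds:
\begin{itemize}
\item[(a)] every $r$-set that respects the pairs with $v\ge t$ is correctable;
\item[(b)] each node of $G_0\cup\dots\cup G_{t-1}$ has a repair space whose images at all other nodes are supported on one common set, which is a union of $r^{t-1}$ of the $r^t$ blocks of length $\alpha'$.
\end{itemize}
Both hold for $t=0$. Assume them for some $t<m$. The set $G_t$ contains $x_t$ and no $x'_v$ with $v>t$, so it is correctable. Take it as the target set, with $x_t$ and $x'_t$ as target nodes $0$ and $1$. If $r\ge4$, take $\Psi$ block diagonal with blocks of order $\alpha'$. Then (b) for $t+1$ follows from Theorem \ref{thm:target} for the nodes of $G_t$. For the other nodes it follows from Theorem \ref{thm:remainder}, with $W$ the space of vectors supported on the common set.

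For (a), let $E'\cup B$ be an $r$-set that respects the pairs with $v>t$, where $B\subset G_t$ and $E'\cap G_t=\emptyset$. Let $P\subset G_t$ have size $|B|$ and respect $(x_t,x'_t)$. By Theorem \ref{thm:mds}, it suffices to check that $E'\cup P$ respects each pair with $v>t$. This is clear for a pair disjoint from $G_t$. Otherwise $r=2$ and $x_v=x_t$. If $x'_v\in E'$, then $x_t\in B$, so $P$ is a nonempty subset of $\{x_t,x'_t\}$ and must contain $x_t$.

For $t=m$, statements (a) and (b) are the assertion.
\end{proof}

Every linear MDS array code satisfies the correctability hypothesis. So does a shorter Reed--Solomon code to which derivative columns have been added.

\begin{Corollary}\label{cor:rs}
If $k>m$ and $Q\ge n-m-1$ is a prime power, then there is an explicit linear $[n,k]$ MDS array code over $\F_Q$ with sub-packetization level $r^m$ and optimal access for $d=n-1$.
\end{Corollary}
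\begin{proof}
Let $X$ be the space of polynomials in $z$ over $\F_Q$ of degree less than $r$. Let $f(\infty)$ and $f'(\infty)$ denote the coefficients of $z^{r-1}$ and $z^{r-2}$. Choose pairs as in Theorem \ref{thm:iterate}; the count at the start of its proof shows that there are enough nodes. Assign distinct points $\lambda_j\in\F_Q\cup\{\infty\}$ to the $n-m$ nodes $j$ other than the $x'_v$, and put
\[
h_j(f)=f(\lambda_j),\qquad h_{x'_v}(f)=f'(\lambda_{x_v}).
\]
Suppose that these maps vanish at $f$ on an $r$-set that respects all pairs. Then $f$ has $r$ zeros on the projective line, counted with multiplicity, so $f=0$. Since $Q\ge r+k-m-1\ge r$, Theorem \ref{thm:iterate} applies with $\alpha'=1$.
\end{proof}

\section{Two Constructions for Arbitrary Helper Nodes}

We now allow any $d$ with $k<d<n$. Both constructions in this section are direct and use no base code.

\subsection{Sub-packetization $s^m$ over a Field of Linear Size}

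The support pattern of the parity checks below is the one in \cite{VBK,LWHY}. The reduction to conditions inside groups of $s$ nodes is due to \cite{LWHY}, and Lemma \ref{lem:global} is a short proof of the form we need. Each group has $2^s-1$ such conditions, which is the source of the exponential term in \cite{LWHY}. Our contribution is a choice of coefficients that satisfies all of them at once.

Let $\F=\F_Q$ with $Q>(5s-2)m$, and let $\omega$ be a primitive element. Put $\theta_u=\omega^u$ for $u\in[0,s)$, $\eta=\omega^s$ and $\rho=\omega^{5s-2}$. Among the $s+1$ distinct elements $\omega^e$, $s\le e\le2s$, choose $\tau=\omega^e$ with
\begin{equation}\label{eq:tau}
1+\tau\eta^i\ne0\quad\text{for all }i\in[0,s).
\end{equation}
Comparing exponents shows that $\tau\theta_u\ne\theta_b$ for all $u,b\in[0,s)$. Define
\[
(\lambda_{u,b},\gamma_{u,b})=\begin{cases}
(\theta_u\theta_b,\ 1),&\text{if }u<b,\\
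(\eta\tau\theta_u^2,\ 0),&\text{if }u=b,\\
\Big(\eta\theta_u\theta_b,\ \dfrac{\theta_u-\tau\theta_b}{\theta_b-\tau\theta_u}\Big),&\text{if }u>b.
\end{cases}
\]
Then $\gamma_{u,b}\ne0$ for $u\ne b$, and the following two properties hold.
\begin{itemize}
\item[P1.] For fixed $b$, the $2s-1$ elements $\lambda_{b,b}$ and $\lambda_{u,b},\lambda_{b,u}$ ($u\ne b$) are distinct. Indeed, after division by $\theta_b$ their exponents are $s+e+b\in[2s,4s)$ and the numbers $u$, $s+u$ with $u\ne b$.
\item[P2.] The sets $\Lambda_v=\{\rho^v\lambda_{u,b}:u,b\in[0,s)\}$, $v\in[0,m)$, are disjoint. Indeed, every $\lambda_{u,b}$ has an exponent between $1$ and $5s-2$.
\end{itemize}
By P2, the polynomials $\pi_v=\prod_{\lambda\in\Lambda_v}(z-\lambda)$ are pairwise coprime. For $B\subset[0,s)$, let $M(v,B)$ be the set of $(f_0,\dots,f_{s-1})\in\F[z]^s$ with
\begin{equation}\label{eq:local}
f_b(\rho^v\lambda_{u,b})=\gamma_{u,b}\,f_u(\rho^v\lambda_{u,b})\quad\text{for all }u\in B,\ b\in[0,s).
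\end{equation}
It is an $\F[z]$-module that contains $\pi_v\F[z]^s$. The degree of a tuple of polynomials is the largest degree of an entry. A square matrix over $\F[z]$ is \textit{monic of degree $t$} if it equals $z^t\mathbf I$ plus terms of lower degree.

\begin{Lemma}\label{lem:local}
Let $t=|B|$. Then $M(v,B)=P\,\F[z]^s$ for some monic matrix $P$ of degree $t$.
\end{Lemma}
\begin{proof}
Assume $t\ge1$, the case $t=0$ being trivial. We first show that a solution of \eqref{eq:local} of degree less than $t$ is zero. After rescaling $z$ we may take $v=0$. By interpolation in $x$, there is a polynomial $\Phi(x,y)$ of degree less than $t$ in each variable with
\[
\Phi(\theta_u,y)=f_u(\theta_uy)\quad\text{for }u\in B.
\]
For $u<b$ in $B$, \eqref{eq:local} says that $\Phi(\theta_b,\theta_u)=\Phi(\theta_u,\theta_b)$. So $\Phi(x,y)-\Phi(y,x)$ vanishes on a $t\times t$ grid, and $\Phi$ is symmetric. Put
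\[
G(x,y)=(x-\tau y)\,\Phi(x,\eta y)-(y-\tau x)\,\Phi(y,\eta x).
\]
This polynomial has degree at most $t$ in each variable, and it satisfies $G(x,y)=-G(y,x)$ and $G(x,x)=0$. For $u>b$ in $B$, \eqref{eq:local} says that $G(\theta_b,\theta_u)=0$. Hence $G(\theta_u,\theta_b)=0$ for all $u,b\in B$. The case $b=u$ of \eqref{eq:local} gives
\[
G(\theta_u,\tau\theta_u)=(1-\tau^2)\,\theta_u\,f_u(\eta\tau\theta_u^2)=0 .
\]
So for each $u\in B$, the polynomial $G(\theta_u,y)$ has $t+1$ distinct roots and is zero. As a polynomial in $x$ over $\F(y)$, $G$ now has the $t+1$ distinct roots $y$ and $\theta_u$, $u\in B$. Hence $G=0$.

Suppose that $\Phi\ne0$. Let $i$ be its degree in $x$, and let $c\,x^iy^j$ be one of its nonzero terms. By symmetry, $j\le i$ and $\Phi(y,\eta x)=\Phi(\eta x,y)$. The coefficient of $x^{i+1}y^j$ in $G$ is therefore $c\,\eta^j(1+\tau\eta^{i-j})$, which is nonzero by \eqref{eq:tau}. This contradiction shows that $\Phi=0$, so $f_u=0$ for $u\in B$. For $b\notin B$, \eqref{eq:local} and P1 then give $t$ distinct roots of $f_b$, so $f_b=0$.

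It follows that the $st$ linear forms in \eqref{eq:local} map the tuples of degree less than $t$ bijectively onto $\F^{st}$. So each column of $z^t\mathbf I$ can be moved into $M(v,B)$ by adding a tuple of degree less than $t$. Let $P$ be the resulting monic matrix. Dividing any element of $M(v,B)$ by $P$ leaves a remainder in $M(v,B)$ of degree less than $t$, and that remainder is zero.
\end{proof}

\begin{Remark}
On symmetric polynomials, $\Phi\mapsto G/(x-y)$ is Macdonald's difference operator in two variables. The coefficient computation above is its well-known triangularity \cite[Ch.~VI]{Macdonald}.
\end{Remark}

\begin{Lemma}\label{lem:global}
Let $L=\F[z]^N$, and let $P_0,\dots,P_{m-1}$ be commuting monic matrices of order $N$ and degrees $t_0,\dots,t_{m-1}$, with $\pi_vL\subset P_vL$. Then every nonzero $f\in\bigcap_vP_vL$ has degree at least $\sum_vt_v$.
\end{Lemma}
\begin{proof}
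Put $P=\prod_vP_v$ and $\Pi_v=\prod_{w\ne v}\pi_w$. Then $\Pi_vf\in P_v\Pi_vL\subset PL$ for every $v$. The $\Pi_v$ have greatest common divisor $1$, so $f\in PL$. The claim follows because $P$ is monic of degree $\sum_vt_v$.
\end{proof}

\begin{Theorem}\label{thm:anyd}
For every prime power $Q>(5s-2)m$, there is an explicit linear $[n,k]$ MDS array code over $\F_Q$ with sub-packetization level $s^m$ and optimal access for repair degree $d$.
\end{Theorem}
\begin{proof}
Label the nodes by any $n$ distinct pairs $(v,u)\in[0,m)\times[0,s)$, and the positions by $a\in[0,s)^m$. Let $a(v,u)$ be $a$ with digit $v$ replaced by $u$. Let $X$ consist of the tuples $f=(f_a)\in L=\F[z]^{s^m}$ of degree less than $r$, and put
\begin{equation}\label{eq:anyd}
h_{v,u}(f)[a]=f_a(\rho^v\lambda_{u,a_v})-\gamma_{u,a_v}\,f_{a(v,u)}(\rho^v\lambda_{u,a_v}).
\end{equation}

\textit{MDS property.} Let $E$ be an $r$-set of nodes, and put $B_v=\{u:(v,u)\in E\}$. Let $P_v$ be the matrix of Lemma \ref{lem:local} for $M(v,B_v)$, acting on $L$ along digit $v$. These matrices act on different tensor factors, so they commute. By \eqref{eq:anyd}, $h_{v,u}(f)=0$ for all $u\in B_v$ exactly when $f\in P_vL$. Since $\sum_v|B_v|=r$, Lemma \ref{lem:global} shows that $E$ is correctable.

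\textit{Repair of node $(v,u)$.} Let $V=\{f\in X:f_a=0\text{ if }a_v\ne u\}$, which has dimension $r\beta$. By \eqref{eq:anyd}, its image at every other node is supported on the $\beta$ positions with $a_v=u$. Let $Z$ be a set of $r-s$ other nodes, and put $B_w=\{u':(w,u')\in Z\}$. Suppose that $f\in V$ is mapped to zero at $(v,u)$ and on $Z$. Regard $f$ as an element of $L'=\F[z]^{s^{m-1}}$, indexed by the digits other than $v$. For $w\ne v$ we have $f\in P_wL'$, with $P_w$ defined from $B_w$ as above.

Node $(v,u)$ forces each entry of $f$ to vanish at the $s$ points $\rho^v\lambda_{u,b}$, because $\gamma_{u,b}\ne0$ for $b\ne u$. Each node $(v,u')\in Z$ forces it to vanish at $\rho^v\lambda_{u',u}$. By P1 these $s+|B_v|$ points are distinct. So $f\in P_vL'$, where now $P_v$ is $\mathbf I$ times a monic divisor of $\pi_v$ of degree $s+|B_v|$. The degrees add up to $s+|Z|=r$, so $f=0$ by Lemma \ref{lem:global}. Fact \ref{fact:repair} completes the proof.
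\end{proof}

\subsection{Binomial Sub-packetization When $s$ Divides $n-1$}

Multilinear algebra has been used before to obtain binomial sub-packetization levels for codes with optimal repair bandwidth but without optimal access \cite{DW,Wang26}. Here we obtain optimal access by giving each node its own basis of one exterior power. We use Edmonds' partition theorem \cite{Edmonds}: a finite family of vectors can be split into $s$ linearly independent subfamilies if every subfamily $Y$ satisfies $|Y|\le s\operatorname{rank}Y$.

\begin{Theorem}\label{thm:ext}
Let $n-1=sp$, so that $p=m-1$. For every prime power
\[
Q\ge Q_0=\binom{n-1}{r-1}+(r-s+1)\binom{n-1}{r-s},
\]
there is a linear $[n,k]$ MDS array code over $\F_Q$ with sub-packetization level $\binom{n-1}{p}$ and optimal access for repair degree $d$.
\end{Theorem}
\begin{proof}
Let $\mathcal E$ be the $(n-1)$-dimensional space over $\F_Q$ spanned by $e_0,\dots,e_{n-1}$ with the single relation $\sum_je_j=0$. Put $\Omega=\bigwedge^p\mathcal E$, which has dimension $\alpha=\binom{n-1}{p}$. For a $p$-set $T$, let $e_T$ be the wedge product of the $e_i$, $i\in T$, in increasing order. For each node $j$, the $e_T$ with $j\notin T$ form a basis of $\Omega$. Let $\xi_{j,T}$ be the dual basis, and index the positions of node $j$ by these sets $T$. Put $X=\Omega^r$ and
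\[
h_j(f_0,\dots,f_{r-1})[T]=\sum_{t=0}^{r-1}\bw_{j,T}[t]\;\xi_{j,T}(f_t),
\]
where the vectors $\bw_{j,T}\in\F_Q^r$ are to be chosen.

Let $W_i=e_i\wedge\bigwedge^{p-1}\mathcal E$. For every $j\ne i$, this space has as a basis the $e_T$ with $i\in T$ and $j\notin T$. Their number is $\binom{n-2}{p-1}=\alpha p/(n-1)=\beta$. So $W_i^r$ has dimension $r\beta$, and its image at node $j$ is supported on the $\beta$ positions $T$ that contain $i$.

By Fact \ref{fact:repair}, it suffices to make two kinds of square determinants nonzero. For each $r$-set $E$, there is the determinant of $(h_j)_{j\in E}$ on $X$. For each $i$ and $Z$ as in Fact \ref{fact:repair}, there is the determinant of $(h_j)_{j\in Z\cup\{i\}}$ on $W_i^r$, where for $j\in Z$ only the positions that contain $i$ are kept. We show that each is a nonzero polynomial in the $\bw_{j,T}$.

For the first kind, assign the $r$ unit vectors bijectively to the nodes $j\in E$, independently of $T$. Then each node of $E$ reads off one $f_t$, so the map is invertible.

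For the second kind, restrict the $s\beta$ functionals $\xi_{i,T}$ to $W_i$. They span its dual, so some $\beta$ of them form a basis $Y_0$. The permutations of the nodes that fix $i$ preserve $W_i$, and they permute these functionals transitively up to sign. For any subfamily $Y$, a uniformly random image of $Y_0$ therefore meets $Y$ in $|Y|/s$ members on average. Each such image is a basis, so $\operatorname{rank}Y\ge|Y|/s$. By Edmonds' theorem the family splits into $s$ independent subfamilies, and by counting each of them is a basis. Let $\bw_{i,T}$ be the $t$-th unit vector when $\xi_{i,T}$ lies in the $t$-th basis, $t\in[0,s)$, and assign the other $r-s$ unit vectors to the nodes of $Z$. For $f\in W_i^r$, vanishing at node $i$ now forces $f_0=\dots=f_{s-1}=0$, and vanishing on $Z$ forces the other $f_t$ to be zero.

Finally, fix the vectors $\bw_{j,T}$ one at a time. A given $\bw_{j,T}$ occurs in at most $Q_0$ determinants, and in exactly one row of each. The values that would turn one of these into the zero polynomial form a proper subspace of $\F_Q^r$. A union of at most $Q$ proper subspaces has at most $1+Q(Q^{r-1}-1)<Q^r$ elements. So at each step some value keeps all the determinants nonzero.
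\end{proof}

\section{A Lower Bound That Depends on the Alphabet}

Fix an $[n,k]$ MDS array code over $\F_q$, not necessarily linear, with optimal access for all nodes. For a set $T$ of nodes and $j\notin T$, put $R_{T,j}=\bigcap_{i\in T}R_{i,j}$, with $R_{\emptyset,j}=[0,\alpha)$. These intersections were studied for linear codes in \cite{TWB,BVK}, and parts (i) and (ii) of Lemma \ref{lem:inter} extend results from there. The new ingredients are part (iii) of that lemma and the treatment of the equality case in Theorem \ref{thm:lower}.

\begin{Lemma}\label{lem:align}
Let $I$ be a $k$-set of nodes, $T\subset I$ and $j\notin I$. Then $\bc_j[R_{T,j}]$ is a function of $(\bc_i)_{i\in T}$ and $(\bc_l[R_{T,l}])_{l\in I\setminus T}$.
\end{Lemma}
\begin{proof}
The case $T=\emptyset$ is the MDS property. Let $T=\{i\}$, and choose a helper set $D$ for node $i$ that contains $I\setminus\{i\}$ and $j$. The tuple $(\bc_l[R_{i,l}])_{l\in D}$ takes at most $q^{d\beta}$ values. It determines the tuple formed by $\bc_i$ and $(\bc_l[R_{i,l}])_{l\in I\setminus\{i\}}$, which takes exactly $q^{\alpha+(k-1)\beta}=q^{d\beta}$ values. So the second tuple also determines the first, and in particular it determines $\bc_j[R_{i,j}]$.

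For general $T$, regard $\bc_j[R_{T,j}]$ as a function of the $k\alpha$ symbols on $I$, which vary freely. A position of a node $l\in I\setminus T$ outside $R_{T,l}$ lies outside $R_{i,l}$ for some $i\in T$. By the previous case, changing the symbol at that position never changes $\bc_j[R_{i,j}]$, and so never changes $\bc_j[R_{T,j}]$. Changing such symbols one at a time proves the lemma.
\end{proof}

\begin{Lemma}\label{lem:inter}
Let $|T|\le k-1$.
\begin{itemize}
\item[(i)] The size $\ell(T)=|R_{T,j}|$ is the same for all $j\notin T$.
\item[(ii)] $s\,\ell(T)\le\ell(T\setminus\{i\})$ for every $i\in T$.
\item[(iii)] If $\ell(T)>0$, there is an $[n-|T|,k-|T|]$ MDS array code over $\F_q$ with sub-packetization level $\ell(T)$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $\mathcal C_T$ be the set of tuples $(\bc_j[R_{T,j}])_{j\notin T}$ that come from codewords with $\bc_i=\mathbf 0$ for all $i\in T$. Let $K$ be any set of $k-|T|$ nodes outside $T$. The projection of $\mathcal C_T$ to $\prod_{l\in K}\F_q^{R_{T,l}}$ is onto by the MDS property, and it is injective by Lemma \ref{lem:align}. So $\sum_{l\in K}|R_{T,l}|$ does not depend on $K$. Since $0<|K|<n-|T|$, exchanging one node of $K$ gives (i). Then $\mathcal C_T$ is the code required in (iii).

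For (ii), choose a $k$-set $I\supset T$ and a set $J$ of $s$ nodes outside $I$. Fix the contents of $I\setminus\{i\}$ and let $\bc_i$ vary. Node $i$ can be repaired from $(I\setminus\{i\})\cup J$, so the map $\bc_i\mapsto(\bc_j[R_{i,j}])_{j\in J}$ is injective. As $s\beta=\alpha$, it is onto. Hence $(\bc_j[R_{T,j}])_{j\in J}$ takes $q^{s\ell(T)}$ values. By Lemma \ref{lem:align} applied to $T\setminus\{i\}$, this tuple depends only on $\bc_i[R_{T\setminus\{i\},i}]$, which takes $q^{\ell(T\setminus\{i\})}$ values.
\end{proof}

Define
\[
A(n,s)=\begin{cases}
\min\big\{s^m,\binom{n-1}{m-1}\big\},&\text{if }s\mid n-1,\\
s^m,&\text{otherwise}.
\end{cases}
\]
For $k>m$, let $\mu$ be the least sub-packetization level of an $[n-m,k-m]$ MDS array code over $\F_q$.

\begin{Theorem}\label{thm:lower}
If $k>m$, then $\alpha_q(n,k,d)\ge A(n,s)\,\mu$.
\end{Theorem}
\begin{proof}
Suppose first that $\ell(T)>0$ for some $m$-set $T$. Then Lemma \ref{lem:inter} gives $\alpha=\ell(\emptyset)\ge s^m\ell(T)\ge s^m\mu$.

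Otherwise, each position of each node $j$ lies in at most $m-1$ of the $n-1$ sets $R_{i,j}$. Counting incidences gives $(n-1)\alpha/s\le(m-1)\alpha$. But $n-1\ge s(m-1)$ by the definition of $m$. Hence $n-1=s(m-1)$, and each position lies in exactly $m-1$ of these sets.

Let $|U|=m-2$ and $j\notin U$. Then $R_{U,j}$ is the disjoint union of the sets $R_{U\cup\{i\},j}$ with $i\notin U\cup\{j\}$. Therefore
\[
\ell(U\cup\{j\})=\sum_{i\notin U}\ell(U\cup\{i\})-\ell(U),
\]
and the right side does not depend on $j$. Any two $(m-1)$-sets are connected by a sequence of single exchanges, so $\ell$ takes one value $\ell_0$ on all of them. The sets $R_{T,j}$ with $|T|=m-1$ and $j\notin T$ partition the positions of node $j$, so $\alpha=\binom{n-1}{m-1}\ell_0$. In particular $\ell_0>0$, and Lemma \ref{lem:inter}-(iii) gives an $[n-m+1,k-m+1]$ MDS array code with sub-packetization level $\ell_0$. Shortening it at one node shows that $\ell_0\ge\mu$.
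\end{proof}

The classical bounds on the length of an MDS code make this explicit.

\begin{Fact}\label{fact:length}
An $[N,K]$ MDS array code over $\F_q$ with $N-K\ge2$ and sub-packetization level $\ell$ has $q^\ell\ge K+1$. If $K\ge2$, it also has $q^\ell\ge N-K+1$.
\end{Fact}

To see this, put $Q=q^\ell$. After puncturing to length $K+2$, the Hamming balls of radius one around the codewords are disjoint, so $1+(K+2)(Q-1)\le Q^2$. After shortening to dimension $2$, a fixed codeword agrees with $Q-1$ others at each node, and with none at two nodes, so $1+(N-K+2)(Q-1)\le Q^2$.

\section{Applications and Comparisons}

\subsection{The Minimum Sub-packetization Level}

The pair $(n,s)$ is exceptional exactly when $A(n,s)<s^m$. For $n-1=sp$ we have
\[
\frac{1}{s^p}\binom{sp}{p}=\prod_{i=0}^{p-1}\frac{p-i/s}{p-i}\ \ge\ \frac{1}{2^p}\binom{2p}{p}\ \ge\ \frac{2^p}{2p+1}.
\]
So an exceptional pair has $2^p<(2p+1)s$, and hence $n=O(s\log s)$. For $s=2$ there is none with $n\ge6$, since $\binom{2p}{p}\ge2^{p+1}$ for $p\ge3$.

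\begin{Theorem}\label{thm:main}
Let $q$ be a prime power and $k>m$.
\begin{itemize}
\item[(i)] If $d=n-1$ and $(n,r)$ is not exceptional, then
\begin{equation}\label{eq:main}
r^m\lceil\log_q(n-m-r+1)\rceil\le\alpha_q(n,k,n-1)\le r^m\lceil\log_q(n-m-1)\rceil .
\end{equation}
For fixed $r$, the two sides are equal for all but $O(\log x)$ of the lengths $n\le x$. For $r=2$ and every $n\ge6$,
\[
\alpha_q(n,n-2,n-1)=2^{\lceil n/2\rceil}\big\lceil\log_q(\lfloor n/2\rfloor-1)\big\rceil .
\]
\item[(ii)] For every $d$, if $k\ge m+2$ and $(n,s)$ is not exceptional, then
\[
s^m\Big\lceil\log_q\frac{n-m+2}{2}\Big\rceil\le\alpha_q(n,k,d)\le s^m\lceil\log_q(5sm)\rceil .
\]
Hence $\alpha_q(n,k,d)=s^m(\log_qn+O(1))$, with an absolute implied constant.
\item[(iii)] For every $d$ and all sufficiently large $q$, $\alpha_q(n,k,d)=A(n,s)$.
\end{itemize}
All the upper bounds are attained by linear codes.
\end{Theorem}
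\begin{proof}
The lower bounds follow from Theorem \ref{thm:lower} and Fact \ref{fact:length}. In (ii) we use $\max\{k-m,r\}\ge(n-m)/2$. The upper bounds in (i) and (ii) come from Corollary \ref{cor:rs} and Theorem \ref{thm:anyd}, applied over an extension of $\F_q$ and expanded in a basis. The upper bound in (iii) comes from Theorems \ref{thm:anyd} and \ref{thm:ext}.

The two sides of \eqref{eq:main} differ only if a power of $q$ lies in $[n-m-r+1,\,n-m-1)$. Each value of $n-m$ arises from at most two lengths $n$, so each power of $q$ accounts for at most $2(r-2)$ lengths. For fixed $r$, only finitely many lengths are exceptional or have $k\le m$.

For the last claim of (ii), note that $n-m\ge(s-1)(m-1)$ and $(s-2)(m-2)\ge0$. These give $sm\le2(n-m)+2$. So the arguments of the two logarithms differ by a factor of at most $20$, and $n$ lies between them.
\end{proof}

For $d=n-1$, the condition $k>m$ holds for all $k\ge3$ except $[n,k]=[5,3]$. At a nonexceptional length where the two sides of \eqref{eq:main} differ, Theorem \ref{thm:lower} shows that our construction is still optimal unless there is an MDS code of length $n-m\ge Q+2$ and redundancy $r$ over an alphabet of size $Q=q^\mu$. The existence of such codes is the subject of the MDS conjecture.

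\subsection{Comparisons With Earlier Work}

\begin{itemize}
\item \textbf{Binary codes with $d=n-1$.} By Fact \ref{fact:length}, a construction that multiplies the sub-packetization level of an MDS base code by $r^m$, as in \cite{LTH,Ma}, cannot go below $r^m\lceil\log_2(k+1)\rceil$. The same holds for the binary expansions of the codes in \cite{LTT,YB,SVK}. Table \ref{tab:comp} lists parameters for which Corollary \ref{cor:rs} does better and reaches the exact minimum. For $r=2$ it does better at every length $n\ge6$. For larger $r$ the two values can coincide because of rounding. Fields of size about $n/2$ for $r=2$ were obtained earlier in \cite{RSE}, with optimal access for the systematic nodes only.

\item \textbf{Arbitrary helper nodes.} Theorem \ref{thm:anyd} works over every field of size at least $5(n+s)$. For $s\mid n$ and $s\ge5$, its condition is weaker than both conditions of \cite{LWHY} quoted in Section I. Over $\F_2$, the factor that multiplies $s^m$ drops from order $s+\log n$ to $\log_2n+O(1)$, which is optimal in the range of Theorem \ref{thm:main}-(ii). We claim no gain in field size for $s\le4$.

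\item \textbf{Lengths with $s\mid n-1$.} For $n=2r+1$, $d=n-1$ and $r\ge3$, the earlier bounds over large fields were $r^2\le\alpha\le r^3$. The true value is $r(2r-1)$. For example, $\alpha_q(7,4,6)=15$ for all $q\ge16$, whereas the earlier constructions have $\alpha=27$. The gain can survive expansion to $\F_2$: with $Q=64$ we get $\alpha_2(9,5,8)\le168$, compared with $192$ from Corollary \ref{cor:rs}. This does not conflict with the bound $\min\{r^{\lceil n/r\rceil},r^{k-1}\}$ in \cite{BVK}, which assumes that all helpers read the same positions.
\end{itemize}

\begin{table}[htbp]
\centering
\caption{Sub-packetization levels of binary optimal-access codes with $d=n-1$}\label{tab:comp}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$[n,k]$&$[6,4]$&$[10,8]$&$[12,9]$&$[12,8]$&$[20,16]$\\
\hline\hline
Earlier lower bound \cite{BVK}&8&32&81&64&1024\\
\hline
Best value from an MDS base code, $r^m\lceil\log_2(k+1)\rceil$&24&128&324&256&5120\\
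\hline
Exact minimum, by Theorem \ref{thm:main}-(i)&8&64&243&192&4096\\
\hline
\end{tabular}
\end{table}

\begin{Remark}
For $d<n-1$ one may also let $R_{i,j}$ depend on the whole helper set. Our constructions remain valid in that model. Deleting $r-s$ nodes shows that Theorem \ref{thm:lower} then holds with $d+1$ in place of $n$. We do not know whether it holds with $n$.
\end{Remark}

\section{Conclusion}

We gave a transformation that produces optimal-access MDS array codes from base codes that need not be MDS, two constructions for arbitrary helper nodes, and a lower bound that depends on the alphabet. For fixed $r$ and $d=n-1$, they determine the minimum binary sub-packetization level at almost every length. Over large fields, they determine the minimum for every $d$ whenever $k>m$.

Several cases are not settled. Over a small field, the exact value is open at the lengths where the two sides of \eqref{eq:main} differ and at the exceptional lengths. For $d<n-1$, the logarithmic factor is determined only up to an additive constant. Our lower bound does not cover the range $k\le m$. We also do not know whether the codes of Theorem \ref{thm:anyd} have a counterpart that starts from an arbitrary base code.

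\end{document}
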